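\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathrm W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ttri}{T^{\triangle}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\CC}{\mathsf C}

\title{Complexity Lower Bounds for Optimal Transport Maps in Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that filters based on Brenier maps can suffer from the curse of
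dimensionality when the filtering problem itself does not. We construct models
with a standard Gaussian forecast whose posterior is generated exactly, in
linear time, by a sparse triangular map with dimension-free bi-Lipschitz
constants. If local pseudorandom generators exist, then no monotone map of
polynomial size, and hence no convex potential of any efficient architecture,
approximates this posterior appreciably better than a point mass. For
polynomials and shallow networks we prove lower bounds without any assumption.
Under the decisional Diffie--Hellman assumption, even unconstrained networks
cannot approximate conditional Brenier maps. The main tool is an inequality
showing that a monotone map that samples a measure of low entropy must also
decode it from very noisy data.
\end{abstract}

\noindent\textbf{Keywords.} Nonlinear filtering, Optimal transport, Monotone
maps, Curse of dimensionality, Pseudorandomness.

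\noindent\textbf{MSC codes.} 60G35, 49Q22, 68Q17, 41A63.

\section{Introduction}\label{sec:intro}
This paper determines whether the approximation error of optimal transport (OT)
filters can be controlled in high dimensions by the regularity of the underlying
model. The answer is negative. The obstruction comes from requiring the
transport to be optimal, or merely monotone, and it is present in models where
Bayesian inference is trivial.

Consider a hidden state $U_t\in\R^n$ with observations $Y_t$, and let $\pi^t$
be the law of $U_t$ given $Y_1,\dots,Y_t$. Importance sampling approximates
$\pi^t$ with a number of particles that is typically exponential in $n$
\cite{BBL,RvH}. Transport filters were introduced to avoid this cost. They
propagate the current approximation through the dynamics to obtain a forecast
$\widehat\eta^t$, and then apply a learned map:
\begin{equation}\label{eq:filter}
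\widehat\pi^t=\widehat T_t(Y_t,\cdot)\#\widehat\eta^t .
\end{equation}
Spantini, Baptista and Marzouk \cite{SBM} use Knothe--Rosenblatt maps, which
are triangular in the state variable. The OT filter (OTF) of Al-Jarrah, Jin,
Hosseini and Taghvaei \cite{AJHT} instead targets the conditional Brenier map
$\nabla_u\phi^\dagger(y,u)$, where $\phi^\dagger$ is convex in $u$.

Al-Jarrah, Hosseini, Jin, Martino and Taghvaei \cite{AHJMT} analyzed OTF when
the potential is learned over a class $\mathcal F$ of functions that are convex
in $u$. Their bounds consist of a statistical term, which is small when
$\mathcal F$ has low complexity, and the approximation bias
\begin{equation}\label{eq:bias}
\inf_{\phi\in\mathcal F}\|\nabla_u\phi-\nabla_u\phi^\dagger\|_{L^2}^2 .
\end{equation}
Whether OTF escapes the curse of dimensionality therefore depends on
\eqref{eq:bias}. Brenier's theorem says that every transport map can be replaced
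by the gradient of a convex function. We ask whether this can be done
efficiently: \emph{if a small and regular map generates the posterior, does a
small convex potential generate it too?}

\subsection{Summary of contributions}
\begin{enumerate}[label=(\roman*)]
\item \emph{\textbf{Lower bounds for monotone transport.}}
Suppose a monotone map sends the Gaussian on $\R^n$ close to the law of a
signal that is determined by $k\ll n$ random bits. We show that one evaluation
of the map detects or partially recovers the signal in Gaussian noise, for
signal strengths as small as a constant times $\sqrt{k/n}$
(Theorem~\ref{thm:decode}). Hence a class of monotone maps cannot sample a
generator that is pseudorandom for that class (Theorems~\ref{thm:circuit}
and~\ref{thm:uncond}).

\item \emph{\textbf{Lower bounds for OTF.}}
For each $\varepsilon>0$ we construct smooth models that forget their past in
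one step and satisfy dimension-free Poincar\'e inequalities. A sparse triangular
map with dimension-free bi-Lipschitz constants filters them exactly in $O(n)$
operations. Nevertheless, assuming local pseudorandom generators, every filter
\eqref{eq:filter} with monotone maps of polynomial size has
\[
\E\,\W_1(\widehat\pi^t,\pi^t)\ge(1-\varepsilon)\sqrt n
\qquad\text{for all }t\ge1,
\]
regardless of architecture, training method and sample size
(Theorem~\ref{thm:main}). This is sharp, since the map $\widehat T_t\equiv0$
has error at most $\sqrt n$. One-way functions suffice if the Lipschitz constants
may grow like an arbitrarily small power of $n$. With no assumption, the same
bound holds in $\W_2$ for monotone polynomial maps of degree up to $cn$ and
monotone shallow networks of weight up to $2^{cn}$.

\item \emph{\textbf{Lower bounds without monotonicity.}}
Under the decisional Diffie--Hellman assumption, there are models with an
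efficient exact triangular filter for which no network of polynomial size,
monotone or not, approximates $\nabla_u\phi^\dagger$ in $L^2$ within
$\sqrt n/200$ (Theorem~\ref{thm:any}).
\end{enumerate}

\subsection{Literature survey}
Statistical rates for Brenier maps were obtained in \cite{HR,DNP} and extended
to conditional maps and filtering in \cite{AHJMT}. Propagation of chaos for
transport filters is studied in \cite{JBHM}. Convex or monotone parameterizations
also underlie input convex networks \cite{AXK,MTOL}, convex potential flows
\cite{HCTC}, monotone generative adversarial networks \cite{BHKM} and vector
quantile regression \cite{CCG}.

Several kinds of hardness are known for OT. Ta\c{s}kesen, Shafieezadeh-Abadeh
and Kuhn \cite{TSK} proved that semi-discrete OT costs are \#P-hard to compute
to exponentially high accuracy. Divol, Niles-Weed and Pooladian \cite{DNP}
proved that learning a Brenier map from samples can be cryptographically hard,
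which leaves open whether a small representation exists. Hertrich and Loho
\cite{HL} derived exponential lower bounds for input convex networks from
extension complexity. Their argument is specific to networks with sign
constraints on the weights. Balakrishnan \cite{Bal} asked when some valid
transport map is easier to obtain than the optimal one, and gave statistical
separations based on instability. To our knowledge, no earlier result separates
Brenier maps from triangular maps in representation size for all architectures,
or does so at constant relative accuracy.

The work closest in spirit concerns diffusion models. Montanari and Vu
\cite{MV} showed that computational gaps in denoising can defeat diffusion
samplers on distributions that are easy to sample; see also \cite{Song,GJPPX}.
Dogariu and Bruna \cite{DB} used triangular shears to prove lower bounds for
shallow approximations of scores. A diffusion model is trained to denoise,
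whereas a monotone transport map is only asked to sample. Our main observation
is that monotonicity forces it to denoise anyway. Local pseudorandom generators
were used in the theory of generative models in \cite{CLLM}, and depth lower
bounds for invertible flows appear in \cite{KMR}. Our unconditional results use
the principle that bounded independence becomes stronger after adding noise
\cite{HLV}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius
norm, and $\|X\|_p=(\E|X|^p)^{1/p}$ for a random vector $X$. The standard
Gaussian measure on $\R^n$ is $\gamma_n$, the push-forward of $\mu$ by $T$ is
$T\#\mu$, and $\W_p$ is the Wasserstein distance. The symbol $\odot$ denotes
the coordinatewise product. The letter $C$ denotes absolute constants that may
change between occurrences.

\subsection{Outline of the article}
Section~\ref{sec:mono} treats monotone transport from the Gaussian and contains
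contribution (i). Section~\ref{sec:otf} introduces the filtering models and
contains contributions (ii) and (iii). Section~\ref{sec:conclusion} lists open
questions. Complete proofs are given in the Supplementary Materials.

\section{Lower bounds for monotone transport}\label{sec:mono}

\subsection{Review of conditional OT and pseudorandomness}
Let $\nu$ be the joint law of an observation $Y$ and a state $U\in\R^n$ with
finite second moment. There is a potential $\phi^\dagger(y,u)$, convex in $u$,
such that $\nabla_u\phi^\dagger(y,\cdot)\#\gamma_n=\nu(\cdot\mid y)$ for
almost every $y$. This map maximizes $\E\ip XU$ among couplings of
$X\sim\gamma_n$ and $U\sim\nu(\cdot\mid y)$ \cite{Bre,CCG}. We also use
Talagrand's inequality \cite{Tal}: for every probability measure $\mu$ on $\R^n$,
\begin{equation}\label{eq:T2}
\W_2^2(\mu,\gamma_n)\le2\,\mathrm{KL}(\mu\,\|\,\gamma_n).
\end{equation}

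A \emph{generator} is a map $G:\{0,1\}^k\to\{\pm1\}^m$ with $k\ge1$.
Throughout, $S$ is a uniform seed in $\{0,1\}^k$. We say that $G$ is
\begin{itemize}
\item \emph{$d$-local} if each $G_j$ depends only on a set $I_j$ of at most $d$
seed bits, and each seed bit belongs to at most $d$ of these sets;
\item \emph{$(M,\delta)$-pseudorandom} if, for every Boolean circuit with at
most $M$ gates, the probabilities of accepting $G(S)$ and of accepting a uniform
string differ by at most $\delta$;
\item \emph{$q$-wise independent}, for $q\le m$, if any $q$ coordinates of $G(S)$
are independent and uniform.
\end{itemize}
Gates have fan-in at most two, and inputs and outputs count as gates.

\subsection{Problem setup and motivation}
We use only one property of Brenier maps, and only in a weakened form.

\begin{definition}\label{def:mono}
Let $\kappa\ge0$. A Borel map $T:\R^n\to\R^n$ is \emph{$\kappa$-monotone} if
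\[
\ip{T(u)-T(u')}{u-u'}\ge-\kappa|u-u'|^2
\]
for all $u,u'$ outside a Lebesgue null set.
\end{definition}

Gradients of convex functions are $0$-monotone, or simply monotone. To treat
all architectures at once, we measure a map by the cost of evaluating it in
finite precision.

\begin{definition}\label{def:size}
A map $T:\R^n\to\R^n$ has \emph{size at most $M$} if there is a Boolean circuit
with at most $M$ gates that reads signs and binary digits of the coordinates of
$u$, and outputs a vector $\CC(u)$ in binary fixed-point notation, such that
\[
\gamma_n\{u:|\CC(u)-T(u)|>1\}\le4^{-n}.
\]
We write $\mathcal M_n(\kappa,M)$ for the class of $\kappa$-monotone maps of
size at most $M$.
\end{definition}

The exceptional set allows for discontinuities. A network of any depth with
ReLU, softplus or tanh activations, described by polynomially many bits, has
polynomial size. So does its gradient. Monotonicity need not be enforced by the
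architecture, and the circuit need not be easy to find.

\subsection{Statement of main results and overview of proofs}
Our first result involves no notion of computation. Let $B\in\R^n$ be a
function of $S$ with $|B|\le\sqrt n$, and let $\beta$ be its law. A
\emph{probe} is a random vector $V$, defined jointly with $S$, such that
\begin{equation}\label{eq:probe}
\E[V\mid S]=B/2,\qquad \E|V|^2\le n.
\end{equation}
The simplest example is $V=B/2$. For $\lambda\in(0,1)$ and $Z\sim\gamma_n$
independent of $(S,V)$, set
\begin{equation}\label{eq:Q}
Q=\sqrt{1-\lambda^2}\,Z+\lambda V,\qquad
\vartheta=\lambda+\frac1\lambda\sqrt{\frac kn}.
\end{equation}

\begin{theorem}[Monotone samplers decode]\label{thm:decode}
Let $T$ be $\kappa$-monotone and suppose $\vartheta\le1$.
\begin{enumerate}[label=(\roman*)]
\item For $\Lambda\ge1$ and $\alpha>0$, let
$p=\P\big(|T(Q)|>\Lambda\sqrt n\ \text{ or }\ \ip{T(Q)}V>\alpha n\big)$. Then
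\[
\W_1(T\#\gamma_n,\beta)\ge
\E|B|-2\sqrt n\,\big(\alpha+2\sqrt p+(6\Lambda+9\kappa)\vartheta\big)^{1/2}.
\]
\item For every coupling of $X\sim\gamma_n$ and $B$, if $T(X)$ and $T(Q)$ are
square integrable, then
\[
\E\ip{T(X)}B\le2\,\E\ip{T(Q)}V
+4\vartheta\sqrt n\,\big(\|T(X)\|_2+\|T(Q)\|_2\big)+18\kappa\vartheta n .
\]
\end{enumerate}
\end{theorem}

The zero map has error $\E|B|$. When $\vartheta$ is small, part (i) says that
any improvement of order $\sqrt n$ on this forces $p$ to be bounded below. Thus
$T(Q)$ is often either very large or correlated with the hidden signal, although
$Q$ is almost entirely noise.

The proof is as follows. Suppose $T(X)\approx B$. Since $S$ carries only $k$
bits, \eqref{eq:T2} places $X$ within distance $O(\sqrt k)$ of a Gaussian vector
$Z$ that is independent of $S$. The point $Q$ is then approximately
$X+\lambda V$. Moving the input of a monotone map in the direction $V$ cannot
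decrease the component of its output along $V$. So $T(Q)$ inherits the
correlation of $T(X)$ with $V$. See Section~\ref{sm:decode}.

We now let the signal be pseudorandom. Call an $n\times m$ matrix $A$
\emph{admissible} if $m\le n$, each row has at most one nonzero entry, and each
column has length at most one. Let $\beta_{A,G}$ be the law of $AG(S)$. It is
supported on the sphere of radius $\|A\|_F$, so the zero map has error exactly
$\|A\|_F$.

\begin{theorem}[All architectures]\label{thm:circuit}
There is an absolute constant $c_0$ with the following property. For every
$\varepsilon\in(0,1)$ and $\kappa\ge0$ there is $\delta>0$ such that, if
$k\le\delta n$, $A$ is admissible and $G$ is $((M+n)^{c_0},\delta)$-pseudorandom,
then
\[
\W_1(T\#\gamma_n,\beta_{A,G})\ge\|A\|_F-\varepsilon\sqrt n
\qquad\text{for all }T\in\mathcal M_n(\kappa,M).
\]
\end{theorem}

To prove this we build the probe from a string of signs, in such a way that it
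is exactly Gaussian when the signs are uniform. In that case $Q\sim\gamma_n$,
and no function of $Q$ is well correlated with $V$. By
Theorem~\ref{thm:decode}, one evaluation of a good sampler would then
distinguish $G(S)$ from uniform signs. See Section~\ref{sm:circuit}.

For simpler classes, bounded independence can replace pseudorandomness. A
\emph{shallow network} is a finite sum
\begin{equation}\label{eq:shallow}
T(u)=\sum_la_lf_l(\ip{w_l}u),\qquad a_l,w_l\in\R^n,\quad|w_l|=1,\quad
|f_l(x)|\le1+|x|,
\end{equation}
and its \emph{weight} is $\sum_l|a_l|$. The Borel functions $f_l$ are otherwise
arbitrary. This covers ReLU and sigmoidal units, Fourier features of any
frequency, and gradients of potentials with one hidden layer.

\begin{theorem}[Polynomials and shallow networks]\label{thm:uncond}
For every $\varepsilon\in(0,1)$ and $\kappa\ge0$ there are $\delta>0$ and $q_0$
with the following property. Let $k\le\delta n$, let $A$ be admissible, and let
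$G$ be $q$-wise independent with $q\ge q_0$. If $T$ is $\kappa$-monotone and is
either a polynomial map of total degree at most $q/2$ or a shallow network of
weight at most $2^{q/10}$, then
\[
\W_2(T\#\gamma_n,\beta_{A,G})\ge\|A\|_F-\varepsilon\sqrt n .
\]
\end{theorem}

The proof, in Section~\ref{sm:uncond}, shows that the two moments of $T(Q)$ in
Theorem~\ref{thm:decode}(ii) are nearly the same as for uniform signs.

\subsection{An example application}
Theorem~\ref{thm:decode} also applies outside cryptography. Let $n=k^3$ and
$B=\varsigma\otimes\varsigma\otimes\varsigma$, with $\varsigma$ uniform in
$\{\pm1\}^k$. For $V=B/2$, the vector $Q$ is an instance of tensor principal
component analysis, and $\vartheta=\lambda+1/(k\lambda)$. Suppose a monotone $T$
has $\W_1(T\#\gamma_n,\beta)\le(1-\varepsilon)\sqrt n$. Fix any $\Lambda\ge1$,
take $\alpha=\varepsilon^2/16$, and let $\lambda$ be a large enough constant
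times $1/k$. Then $p\ge\varepsilon^4/1024$ for large $k$. In contrast, the known
polynomial-time methods need $\lambda$ of order $k^{-3/4}$, up to logarithms, to
detect or recover the spike \cite{HSS}. So a cubic polynomial generates $\beta$
from random signs, while even a crude monotone sampler works far below this
threshold.

\section{Lower bounds for OTF}\label{sec:otf}

\subsection{Problem setup}
The measures $\beta_{A,G}$ are discrete. We now approximate them by smooth
posteriors of a model in which a complex signal is observed through unknown
phase shifts.

Fix a $d$-local generator $G$ and $\varepsilon_0\in(0,1)$. Let $R$ be the
smallest of the numbers $1,2,4,\dots$ with
$(R^2+2)e^{-R^2/2}\le\varepsilon_0^2/32$, and put
\begin{equation}\label{eq:params}
\sigma=\varepsilon_0/4,\qquad\tau=\varepsilon_0^2/(64d).
\end{equation}
Fix a smooth, efficiently computable cutoff $\omega:\R\to[0,1]$ that vanishes on
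$[-\frac12,\frac12]$ and equals one outside $(-1,1)$. The state is
$u=(x,z)\in\R^k\times\mathbb C^m$, of real dimension $n=k+2m$. With
$s(x)=(\one_{\{x_i>0\}})_{i\le k}$, define
\[
\theta_j(x)=\frac\pi2\big(1-G_j(s(x))\big)\prod_{i\in I_j}\omega(x_i/\tau),
\qquad\chi(z_j)=1-\omega\Big(\frac{|z_j|}{2R}\Big).
\]
The phase $\theta_j$ is smooth, because the product vanishes near every jump of
$G_j(s(x))$. Moreover $e^{\pm\mathrm i\theta_j(x)}=G_j(s(x))$ whenever
$|x_i|\ge\tau$ for all $i\in I_j$. For $a\in\R$ let
\[
F_a(x,z)=\Big(x,\ \big(e^{\mathrm ia\theta_j(x)\chi(z_j)}z_j\big)_{j\le m}\Big),
\]
and let $h$ be the $z$-component of $F_1$. The model is
\begin{equation}\label{eq:model}
U_t\sim\gamma_n,\qquad
Y_t=\sqrt{1-\sigma^2}\,h(U_t)+\sigma\xi_t,\qquad\xi_t\sim\gamma_{2m},
\end{equation}
with all $U_t$ and $\xi_t$ independent. Exact and approximate forecasts both
equal $\gamma_n$, and $\pi^t=\nu(\cdot\mid Y_t)$, where $\nu$ is the law of
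$(Y_1,U_1)$. The filter is therefore perfectly stable, and errors cannot
accumulate over time. Define
\begin{equation}\label{eq:Ttri}
\Ttri(y,(x,z))=F_{-1}\big(x,\sqrt{1-\sigma^2}\,y+\sigma z\big).
\end{equation}

\begin{proposition}\label{prop:model}
There is $L\le C(\varepsilon_0)d^2$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $Y_t\sim\gamma_{2m}$, and $\Ttri(y,\cdot)\#\gamma_n=\nu(\cdot\mid y)$ for
every $y$.
\item $\Ttri(y,\cdot)$ is a smooth diffeomorphism. It is triangular with
diagonal blocks of size at most two, and each of its coordinates depends on at
most $d+4$ real coordinates of $(y,u)$.
\item The maps $h$, $\Ttri$ (jointly in $y$ and $u$) and $\Ttri(y,\cdot)^{-1}$
are $L$-Lipschitz. Every $\nu(\cdot\mid y)$ has Poincar\'e constant at most $L^2$.
\item $\Ttri(y,\cdot)$ is a composition of at most $L$ monotone maps.
\item For each $\varepsilon>0$, a polynomial map of degree at most
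$L^2/\varepsilon^2$ approximates $\Ttri$ within $\varepsilon\sqrt n$ in
$L^2(\gamma_{2m}\otimes\gamma_n)$.
\end{enumerate}
\end{proposition}

For bounded $d$, the exact analysis step costs $O(n)$ elementary operations per
particle. The model also satisfies the filter stability and Poincar\'e
assumptions of \cite{AHJMT} with dimension-free constants.

For a class $\mathcal T$ of maps from $\R^n$ to $\R^n$, define
\begin{equation}\label{eq:biasdef}
\bias_p(\mathcal T)=\E_{Y\sim\gamma_{2m}}\inf_{T\in\mathcal T}
\W_p\big(T\#\gamma_n,\nu(\cdot\mid Y)\big).
\end{equation}
The infimum is Lipschitz in $Y$ by Proposition~\ref{prop:model}, hence
measurable. Any filter \eqref{eq:filter} with
$\widehat T_t(Y_t,\cdot)\in\mathcal T$ satisfies
\[
\E\,\W_p(\widehat\pi^t,\pi^t)\ge\bias_p(\mathcal T)\qquad\text{for all }t\ge1.
\]
This remains true if the map is chosen after seeing $Y_t$, with complete
knowledge of the model and unlimited computation.

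\subsection{Statement of main results and overview of proofs}
As is usual for lower bounds against general circuits, we need a complexity
assumption.

\begin{assumption}[Local pseudorandom generators]\label{ass:prg}
For every integer $K$ there are a constant $d$ and a sequence of $d$-local
generators, with $k\to\infty$ and $m=Kk$, that are $(k^c,k^{-c})$-pseudorandom
for every $c>0$ and all large $k$. The \emph{exponential version} requires them
to be $(2^{ck},2^{-ck})$-pseudorandom for some $c=c(K)>0$.
\end{assumption}

The standard candidate is Goldreich's construction \cite{Gol} on a sparse random
hypergraph, after deleting the few outputs that touch a seed bit of unusually
high degree. See \cite{AIK,App} for constructions of generators with constant
output locality and linear stretch, and for exponential security.

\begin{theorem}\label{thm:main}
Fix $\varepsilon\in(0,1)$ and $\kappa\ge0$. In each of the following cases there
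is a sequence of models \eqref{eq:model}, with $n\to\infty$, that has the stated
properties for all large $n$.
\begin{enumerate}
\item \textup{(Dimension-free regularity)} Under Assumption~\ref{ass:prg}, the
constants $d$ and $L$ do not depend on $n$, and for every $c>0$,
\begin{equation}\label{eq:main}
\bias_1\big(\mathcal M_n(\kappa,n^c)\big)\ge(1-\varepsilon)\sqrt n .
\end{equation}
Under the exponential version, $n^c$ can be replaced by $2^{c'n}$ for some $c'>0$.
\item \textup{(One-way functions)} Suppose one-way functions secure against
polynomial-size circuits exist, and let $a>0$. Then $d,L\le n^a$, the maps $h$
and $\Ttri$ are computable in polynomial time, and \eqref{eq:main} holds for
every $c>0$.
\item \textup{(Unconditional)} The constants $d$ and $L$ do not depend on $n$,
and there is $c>0$ such that $\bias_2(\mathcal T)\ge(1-\varepsilon)\sqrt n$. Here
$\mathcal T$ consists of all $\kappa$-monotone maps that are polynomials of
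degree at most $cn$ or shallow networks of weight at most $2^{cn}$.
\end{enumerate}
\end{theorem}

The proof, in Section~\ref{sm:main}, shows that the posterior is close to the
law of $(0,G(S)\odot y)$. We then apply Theorems~\ref{thm:circuit}
and~\ref{thm:uncond} separately for each $y$.

\begin{remark}
The zero map has mean error at most $\|U_t\|_2=\sqrt n$ in both $\W_1$ and
$\W_2$, so the constant in Theorem~\ref{thm:main} is optimal. The $L^2$ distance
between two maps dominates the Wasserstein distance between their
push-forwards. Hence, in cases 1 and 2, the bias \eqref{eq:bias} is at least
$(1-\varepsilon)^2n$ for every class of convex potentials whose gradients have
polynomial size. Case 3 should be compared with
Proposition~\ref{prop:model}(v). Bounded degree suffices without monotonicity,
while degree proportional to $n$ is necessary with it.
\end{remark}

Theorem~\ref{thm:main} leaves open the possibility that a non-monotone network
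approximates the Brenier map on typical inputs. Our last result rules this out
in general. A \emph{keyed model} is a model \eqref{eq:model} in which $G$ depends
on a random key, drawn independently at each time and included in the
observation. Given the key, Proposition~\ref{prop:model} applies unchanged.

\begin{theorem}\label{thm:any}
Suppose the decisional Diffie--Hellman assumption holds against polynomial-size
circuits. There is a sequence of keyed models, with $L$ polynomial in $n$ and
$\Ttri$ computable in polynomial time, with the following property. Every family
of polynomial-size circuits $\CC$ that read the key and digits of $(y,u)$
satisfies
\[
\|\CC-\nabla_u\phi^\dagger\|_{L^2}>\sqrt n/200
\]
for all large $n$. The norm is taken over the key and
$(y,u)\sim\gamma_{2m}\otimes\gamma_n$.
\end{theorem}

An approximation of the Brenier map gives an estimate of the optimal transport
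cost. That cost reveals whether $G(S)$ has low or high entropy, which the lossy
functions of Peikert and Waters \cite{PW} conceal. See Section~\ref{sm:any}.

\subsection{Towards algorithms}
Theorem~\ref{thm:main} concerns a single map that is globally $\kappa$-monotone
and acts on the Gaussian forecast. By Proposition~\ref{prop:model}(iv), a bounded
number of monotone maps in composition is exact in cases 1 and 3. Splitting the
analysis step can therefore achieve what enlarging one convex potential cannot.

The implementation in \cite{AHJMT} uses an unconstrained network and penalizes
violations of monotonicity only at pairs of samples. Theorem~\ref{thm:main} does
not apply to that scheme, nor to its variant with a modified reference measure.
Such a scheme may sample accurately. Theorem~\ref{thm:any} shows, however, that
its accuracy cannot in general be established by proving convergence to the
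Brenier map from the forecast.

\section{Conclusion}\label{sec:conclusion}
Brenier's theorem has no efficient counterpart under the complexity assumptions
above. Replacing a sparse, well-conditioned triangular map by a monotone one can
turn a linear-time filter into one of superpolynomial size, or exponential size
under exponential hardness. Stability, smoothness and Poincar\'e inequalities do
not prevent this.

Our posteriors are not log-concave, and our results do not cover Brenier
potentials with dimension-free two-sided Hessian bounds. It would be useful to
know how far beyond those settings efficient convex potentials exist. Another
question is whether Theorem~\ref{thm:any} holds with dimension-free $L$ under a
standard assumption.

\begin{thebibliography}{99}\small
\bibitem{AHJMT} M. Al-Jarrah, B. Hosseini, N. Jin, M. Martino, and A. Taghvaei, \emph{Error analysis of triangular optimal transport maps for filtering}, arXiv:2510.19283, 2025.
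\bibitem{AJHT} M. Al-Jarrah, N. Jin, B. Hosseini, and A. Taghvaei, \emph{Nonlinear filtering with Brenier optimal transport maps}, ICML, 2024.
\bibitem{AXK} B. Amos, L. Xu, and J. Z. Kolter, \emph{Input convex neural networks}, ICML, 2017.
\bibitem{App} B. Applebaum, \emph{Exponentially-hard gap-CSP and local PRG via local hardcore functions}, FOCS, 2017.
\bibitem{AIK} B. Applebaum, Y. Ishai, and E. Kushilevitz, \emph{On pseudorandom generators with linear stretch in $NC^0$}, Comput. Complexity, 17 (2008).
\bibitem{Bal} S. Balakrishnan, \emph{The fundamental limits of valid transport map estimation}, arXiv:2606.30574, 2026.
\bibitem{BHKM} R. Baptista, B. Hosseini, N. B. Kovachki, and Y. Marzouk, \emph{Conditional sampling with monotone GANs: from generative models to likelihood-free inference}, SIAM/ASA J. Uncertain. Quantif., 12 (2024).
\bibitem{BBL} T. Bengtsson, P. Bickel, and B. Li, \emph{Curse-of-dimensionality revisited: collapse of the particle filter in very large scale systems}, IMS Collections, 2 (2008).
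\bibitem{Bre} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math., 44 (1991).
\bibitem{CCG} G. Carlier, V. Chernozhukov, and A. Galichon, \emph{Vector quantile regression: an optimal transport approach}, Ann. Statist., 44 (2016).
\bibitem{CLLM} S. Chen, J. Li, Y. Li, and R. Meka, \emph{Minimax optimality (probably) doesn't imply distribution learning for GANs}, ICLR, 2022.
\bibitem{DNP} V. Divol, J. Niles-Weed, and A.-A. Pooladian, \emph{Optimal transport map estimation in general function spaces}, arXiv:2212.03722.
\bibitem{DB} E. Dogariu and J. Bruna, \emph{Barron optimal transport I: generative modeling}, arXiv:2610.10875, 2026.
\bibitem{Gal} R. G. Gallager, \emph{Low-Density Parity-Check Codes}, MIT Press, 1963.
\bibitem{Gol} O. Goldreich, \emph{Candidate one-way functions based on expander graphs}, ECCC TR00-090, 2000.
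\bibitem{GJPPX} S. Gupta, A. Jalal, A. Parulekar, E. Price, and Z. Xun, \emph{Diffusion posterior sampling is computationally intractable}, arXiv:2402.12727, 2024.
\bibitem{HLV} E. Haramaty, C. H. Lee, and E. Viola, \emph{Bounded independence plus noise fools products}, SIAM J. Comput., 47 (2018).
\bibitem{HILL} J. H\aa stad, R. Impagliazzo, L. A. Levin, and M. Luby, \emph{A pseudorandom generator from any one-way function}, SIAM J. Comput., 28 (1999).
\bibitem{HL} C. Hertrich and G. Loho, \emph{Neural networks and (virtual) extended formulations}, arXiv:2411.03006, 2024.
\bibitem{HSS} S. B. Hopkins, J. Shi, and D. Steurer, \emph{Tensor principal component analysis via sum-of-squares proofs}, COLT, 2015.
\bibitem{HCTC} C.-W. Huang, R. T. Q. Chen, C. Tsirigotis, and A. Courville, \emph{Convex potential flows}, ICLR, 2021.
\bibitem{HR} J.-C. H\"utter and P. Rigollet, \emph{Minimax estimation of smooth optimal transport maps}, Ann. Statist., 49 (2021).
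\bibitem{JBHM} F. J. N. Jorgensen, R. Baptista, F. Hoffmann, and Y. Marzouk, \emph{Quantitative Wasserstein propagation of chaos for transport ensemble filters}, arXiv:2606.25346, 2026.
\bibitem{KMR} F. Koehler, V. Mehta, and A. Risteski, \emph{Representational aspects of depth and conditioning in normalizing flows}, ICML, 2021.
\bibitem{MTOL} A. V. Makkuva, A. Taghvaei, S. Oh, and J. D. Lee, \emph{Optimal transport mapping via input convex neural networks}, ICML, 2020.
\bibitem{MV} A. Montanari and V. Vu, \emph{Computational bottlenecks for denoising diffusions}, arXiv:2503.08028, 2025.
\bibitem{PW} C. Peikert and B. Waters, \emph{Lossy trapdoor functions and their applications}, SIAM J. Comput., 40 (2011).
\bibitem{RvH} P. Rebeschini and R. van Handel, \emph{Can local particle filters beat the curse of dimensionality?}, Ann. Appl. Probab., 25 (2015).
\bibitem{Song} M. J. Song, \emph{Cryptographic hardness of score estimation}, arXiv:2404.03272, 2024.
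\bibitem{SBM} A. Spantini, R. Baptista, and Y. Marzouk, \emph{Coupling techniques for nonlinear ensemble filtering}, SIAM Rev., 64 (2022).
\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal., 6 (1996).
\bibitem{TSK} B. Ta\c{s}kesen, S. Shafieezadeh-Abadeh, and D. Kuhn, \emph{Semi-discrete optimal transport: hardness, regularization and numerical solution}, Math. Program., 199 (2023).
\end{thebibliography}

\appendix
\section*{Supplementary Materials}

\section{Proofs for Section~\ref{sec:mono}}

\subsection{Proof of Theorem~\ref{thm:decode}}\label{sm:decode}
By gluing, any coupling of $T\#\gamma_n$ and $\beta$, and any coupling of $X$
and $B$, is induced by a coupling of $X\sim\gamma_n$ and $S$. Fix such a
coupling.

\emph{Removing the dependence on the seed.}
Given $S=s$, the law of $X$ has density at most $2^k$ with respect to
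$\gamma_n$, so its relative entropy is at most $k\log2$. By \eqref{eq:T2} we can
construct $Z$ whose law given $S=s$ is $\gamma_n$ for every $s$, and such that
$\|X-Z\|_2\le2\sqrt k$. Draw $V$ from its conditional law given $S$,
conditionally independently of $(X,Z)$. Then $Z$ is independent of $(S,V)$, so
$(Q,V)$ has the law specified in \eqref{eq:Q}. Moreover,
\begin{equation}\label{eq:cond}
\E[V\mid X,S]=B/2 .
\end{equation}
Write $Q-X=\lambda V+D$, where $D=\sqrt{1-\lambda^2}\,Z-X$. Since
$1-\sqrt{1-\lambda^2}\le\lambda^2$ and $\vartheta\le1$,
\begin{equation}\label{eq:D}
\|D\|_2\le2\sqrt k+\lambda^2\sqrt n\le2\lambda\vartheta\sqrt n,
\qquad\|Q-X\|_2\le3\lambda\sqrt n .
\end{equation}

\emph{Applying monotonicity.}
Both $X$ and $Q$ have Lebesgue densities. Definition~\ref{def:mono} therefore
gives $\ip{T(Q)-T(X)}{\lambda V+D}\ge-\kappa|Q-X|^2$ almost surely, and so
\begin{equation}\label{eq:pointwise}
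\ip{T(X)}V\le\ip{T(Q)}V+\big(|T(X)|+|T(Q)|\big)\frac{|D|}\lambda
+\frac\kappa\lambda|Q-X|^2 .
\end{equation}
Taking expectations and using \eqref{eq:cond}, \eqref{eq:D} and
$\lambda\le\vartheta$ proves (ii).

\emph{Truncation.}
Let $H=\{|T(X)|\le2\sqrt n,\ \ip{T(X)}B>0\}$. Outside $H$ we have
$|T(X)-B|\ge|B|$, because $|B|\le\sqrt n$. On $H$ we have
$|T(X)-B|^2\ge|B|^2-2\ip{T(X)}B$, and hence
$|T(X)-B|\ge|B|-(2\ip{T(X)}B)^{1/2}$. Jensen's inequality and \eqref{eq:cond}
give
\begin{equation}\label{eq:W1}
\E|T(X)-B|\ge\E|B|-2\big(\E[\ip{T(X)}V\one_H]\big)^{1/2}.
\end{equation}
Let $H'$ be the event of probability $p$ in the statement. By Cauchy--Schwarz,
the contribution of $H\cap H'$ to the last expectation is at most
$2\sqrt n\,\|V\|_2\sqrt p\le2n\sqrt p$. On $H\setminus H'$,
\eqref{eq:pointwise} bounds the integrand by the nonnegative quantity
\[
\alpha n+(\Lambda+2)\sqrt n\,\frac{|D|}\lambda+\frac\kappa\lambda|Q-X|^2 .
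\]
By \eqref{eq:D}, its expectation is at most
$(\alpha+6\Lambda\vartheta+9\kappa\vartheta)n$. Substituting in \eqref{eq:W1}
and minimizing over couplings proves (i). \qed

\subsection{A Gaussian probe}\label{sm:probe}
The following construction is used in the next two proofs. Let $A$ be admissible
and put $A_0=\sqrt{\pi/8}\,A$. The columns of $A_0$ have disjoint supports and
length at most one, so $A_0A_0^\top\preceq I$. Let $\xi\sim\gamma_m$ and
$\xi',Z\sim\gamma_n$ be independent. For $r\in\{\pm1\}^m$ define
\[
V(r)=A_0\big(r_j|\xi_j|\big)_{j\le m}+(I-A_0A_0^\top)^{1/2}\xi',
\qquad Q(r)=\sqrt{1-\lambda^2}\,Z+\lambda V(r).
\]
For each fixed $r$ we have $\E V(r)=Ar/2$ and $\E|V(r)|^2=n$.

We take $r$ independent of $(\xi,\xi',Z)$. Write $\P_1,\E_1$ for the case
$r=G(S)$, and $\P_0,\E_0$ for the case of uniform $r$. Under $\P_1$, the vector
$V$ is a probe for $B=AG(S)$, and $|B|=\|A\|_F\le\sqrt n$. Under $\P_0$, the
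variables $r_j|\xi_j|$ are independent standard Gaussians, so $V\sim\gamma_n$.
Consequently, under $\P_0$,
\begin{equation}\label{eq:null}
Q\sim\gamma_n,\qquad V=\lambda Q+\sqrt{1-\lambda^2}\,Z',
\qquad Z'\sim\gamma_n\text{ independent of }Q.
\end{equation}
Each string $r$ has probability $2^{-m}$ under $\P_0$, so $\P_1\le2^m\P_0$.

We take $\lambda=\delta^{1/4}$ with $\delta\le1/16$. The condition
$1\le k\le\delta n$ then gives $\vartheta\le2\delta^{1/4}\le1$ and
$n\ge1/\delta$. Decreasing $\delta$ thus makes $\vartheta$ small and $n$ large.

\subsection{Proof of Theorem~\ref{thm:circuit}}\label{sm:circuit}
We may assume $\W_1(T\#\gamma_n,\beta_{A,G})\le\sqrt n$, since otherwise there is
nothing to prove. Then $\int|T|\,d\gamma_n\le2\sqrt n$. Choose $\alpha$ to be the
reciprocal of an integer and $\Lambda$ to be an integer, such that
\[
\alpha\le\varepsilon^2/16,\qquad6/\sqrt\Lambda\le\varepsilon^2/16 .
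\]
We will choose $\delta$ small in terms of $\alpha,\Lambda,\varepsilon,\kappa$.
Let $\CC$ be a circuit for $T$ as in Definition~\ref{def:size}. Obtain
$\widetilde V$ by clipping each coordinate of $V$ to $[-n,n]$ and rounding it to
$\lceil\log_2n\rceil$ binary places. Consider the test that, given $r$, accepts
on the event
\[
\mathcal A=\big\{|\CC(Q)|>\Lambda\sqrt n/2\big\}\cup
\big\{\ip{\CC(Q)}{\widetilde V}>\alpha n/2\big\}.
\]

\emph{The test is a small circuit.}
Fix $(\xi,\xi',Z)$. Each coordinate of $Q(r)$ and of $\widetilde V(r)$ depends on
at most one sign $r_j$. Each of their digits is therefore a constant, an input
bit, or a negated input bit. The test consists of $\CC$ followed by elementary
arithmetic, so it has at most $(M+n)^{c_0}$ gates for an absolute $c_0$, once $n$
is large. Averaging over $(\xi,\xi',Z)$ yields
\begin{equation}\label{eq:fool}
\P_1(\mathcal A)\le\P_0(\mathcal A)+\delta .
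\end{equation}

\emph{Rounding errors.}
Let $\mathcal E=\{|\CC(Q)-T(Q)|\le1,\ |V|\le n^{3/4}\}$. Under either law, the
complement of $\mathcal E$ has probability at most
$2^m4^{-n}+n^{-1/2}\le2n^{-1/2}$. On $\mathcal E$ we have
$|\widetilde V-V|\le1$, and hence
\[
\big|\ip{\CC(Q)}{\widetilde V}-\ip{T(Q)}V\big|\le|\CC(Q)|+n^{3/4}.
\]
For large $n$ it follows that $|T(Q)|\le\Lambda\sqrt n$ and
$\ip{T(Q)}V\le\alpha n$ on $\mathcal E\setminus\mathcal A$. So the probability
$p$ in Theorem~\ref{thm:decode}(i) satisfies
\begin{equation}\label{eq:p}
p\le\P_1(\mathcal A)+2n^{-1/2}.
\end{equation}

\emph{Uniform signs are rarely accepted.}
For large $n$, on $\mathcal E\cap\mathcal A$ one of two alternatives holds.
Either $|T(Q)|>\Lambda\sqrt n/4$, or else $|\CC(Q)|\le\Lambda\sqrt n/2$ and
$\ip{\CC(Q)}V>\alpha n/4$. By Markov's inequality, the first has
$\P_0$-probability at most $8/\Lambda$. By \eqref{eq:null},
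\[
\E_0\big[\,|\ip{\CC(Q)}V|\ \big|\ Q\big]\le|\CC(Q)|\,(\lambda|Q|+1).
\]
The second alternative therefore has $\P_0$-probability at most
$2\Lambda(\lambda+n^{-1/2})/\alpha$. Combining these bounds with
\eqref{eq:fool} and \eqref{eq:p}, we obtain
\[
p\le\frac8\Lambda+\frac{2\Lambda(\lambda+n^{-1/2})}\alpha+4n^{-1/2}+\delta .
\]
Choose $\delta$ so small that $p\le9/\Lambda$ and
$(6\Lambda+9\kappa)\vartheta\le\varepsilon^2/8$. Then
$\alpha+2\sqrt p+(6\Lambda+9\kappa)\vartheta\le\varepsilon^2/4$, and
Theorem~\ref{thm:decode}(i) completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:uncond}}\label{sm:uncond}
For fixed $(\xi,\xi',Z)$, the vectors $V$ and $Q$ are affine in $r$. By $q$-wise
independence, every polynomial in $(V,Q)$ of degree at most $q$ has the same
expectation under $\P_1$ and $\P_0$. The next lemma gives an approximate version
for functions of two linear forms.

\begin{lemma}\label{lem:ridge}
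Let $\lambda\le1/100$ and $q\ge4$. Let $P$ be a $2\times n$ matrix with
orthonormal rows, and let $f:\R^2\to\R$ be Borel with $|f(v)|\le(1+|v|)^2$. Let
$\psi$ be the constant one or a linear form of norm one on $\R^n$. Then
\[
\big|\E_1[\psi(V)f(PQ)]-\E_0[\psi(V)f(PQ)]\big|\le C2^{-q/4}.
\]
\end{lemma}

\begin{proof}
Let $f=\sum_jf^{(j)}$ be the decomposition of $f$ in $L^2(\gamma_2)$ by Hermite
degree. Integrating over $Z$ gives $\E[f(PQ)\mid V]=g(PV)$ under either law,
where $g=\sum_j\lambda^jf^{(j)}$ and $|g(v)|\le C(1+|v|^2)$. Put
$J=\lfloor q/2\rfloor$, $g_0=\sum_{j\le J}\lambda^jf^{(j)}$ and $g_1=g-g_0$. The
polynomial $\psi(V)g_0(PV)$ has the same expectation under both laws. It remains
to bound $\E|\psi(V)g_1(PV)|$ under each of them.

Let $K_j(v)$ be the sum of the squares of the orthonormal Hermite polynomials of
degree $j$ on $\R^2$. Mehler's formula states that
\[
\sum_j\lambda^jK_j(v)=(1-\lambda^2)^{-1}\exp\big(\lambda|v|^2/(1+\lambda)\big).
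\]
Since $|f^{(j)}(v)|\le\|f^{(j)}\|_{L^2(\gamma_2)}K_j(v)^{1/2}$, Cauchy--Schwarz
gives $|g_1(v)|\le C\lambda^{J/2}e^{\lambda|v|^2/2}$. This is at most $C2^{-J}$
when $|v|^2\le16J$.

The moments of $V$ up to order $q$ are Gaussian. Therefore
\[
\P\big(|PV|^2>16J\big)\le\frac{2^JJ!}{(16J)^J}\le8^{-J}.
\]
For the same reason, $\|\psi(V)\|_4$, $\|g(PV)\|_2$ and $\|g_0(PV)\|_2$ are at
most $C$. By H\"older's inequality, the event $\{|PV|^2>16J\}$ contributes at
most $C8^{-J/4}$. Both contributions are at most $C2^{-q/4}$.
\end{proof}

Take $\delta$ so small that $\lambda\le1/100$. We claim that, for $q\ge q_0$,
\begin{equation}\label{eq:match}
\big|(\E_1-\E_0)\ip{T(Q)}V\big|\le1,\qquad
\big|(\E_1-\E_0)|T(Q)|^2\big|\le1 .
\end{equation}
For a polynomial of degree at most $q/2$, both differences vanish. For a network
\eqref{eq:shallow}, expand both expressions and apply Lemma~\ref{lem:ridge} to
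each term, with the row space of $P$ containing the one or two vectors $w_l$
involved. Each difference is at most $C2^{q/5}2^{-q/4}$, which proves the claim.

Put $\mu=\|T\|_{L^2(\gamma_n)}$. By \eqref{eq:null},
$\E_0\ip{T(Q)}V=\lambda\E_0\ip{T(Q)}Q\le\lambda\mu\sqrt n$ and
$\E_0|T(Q)|^2=\mu^2$. Theorem~\ref{thm:decode}(ii) and \eqref{eq:match} then
give, for every coupling,
\[
\E\ip{T(X)}B\le10\vartheta\mu\sqrt n+6\sqrt n+18\kappa\vartheta n .
\]
It follows that
\begin{align*}
\W_2^2(T\#\gamma_n,\beta_{A,G})
&\ge\|A\|_F^2+\mu^2-20\vartheta\mu\sqrt n-12\sqrt n-36\kappa\vartheta n\\
&\ge\|A\|_F^2-\big(100\vartheta^2+36\kappa\vartheta+12n^{-1/2}\big)n .
\end{align*}
For small $\delta$, the expression in parentheses is at most $\varepsilon^2$.
\qed

\section{Proofs for Section~\ref{sec:otf}}

\subsection{Proof of Proposition~\ref{prop:model}}
The map $F_a$ fixes $x$ and rotates each circle $\{|z_j|=\text{const}\}$. Hence
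it preserves $\gamma_n$, and $F_a\circ F_b=F_{a+b}$. Write $F_1(U_t)=(x,\zeta)$.
Then $(x,\zeta)\sim\gamma_n$ and
$Y_t=\sqrt{1-\sigma^2}\,\zeta+\sigma\xi_t\sim\gamma_{2m}$. Given $Y_t=y$, the
law of $(x,\zeta)$ is $\gamma_k\otimes N(\sqrt{1-\sigma^2}\,y,\sigma^2I)$.
Applying $F_{-1}$ proves (i). Part (ii) is immediate from \eqref{eq:Ttri}.

The matrix $\nabla\theta$ has entries bounded by $C/\tau$, with at most $d$
nonzero entries in each row and column. Its operator norm is therefore at most
$Cd/\tau$. Consider the function
$(\theta,z)\mapsto e^{\mathrm ia\theta\chi(z)}z$ for $\theta\in[0,\pi]$. Its
derivative in $\theta$ has modulus at most $2R|a|$, because $\chi$ vanishes for
$|z|\ge2R$. Its derivative in $z$ differs from the identity by at most $C|a|$,
because $|z||\nabla\chi(z)|\le C$. Hence
\[
\|\nabla F_a-I\|_{\mathrm{op}}\le|a|L_0,\qquad L_0=CRd/\tau .
\]
Set $L=(2+L_0)/\sigma$, which is at most $C(\varepsilon_0)d^2$ by
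\eqref{eq:params}. The Lipschitz bounds in (iii) follow. An $L$-Lipschitz image
of $\gamma_n$ has Poincar\'e constant at most $L^2$, which completes (iii).

For (iv), let $J=\lceil L_0\rceil$. The Jacobian of $F_{-1/J}$ is within
distance one of the identity, so this map is monotone. The map $\Ttri(y,\cdot)$
is the composition of a monotone affine map and $J$ copies of $F_{-1/J}$.

For (v), each of the $n$ coordinates of $\Ttri$ has gradient of length at most
$L$. Truncating its Hermite expansion at degree $J'$ leaves a squared error of
at most $L^2/(J'+1)$. Take $J'=\lfloor L^2/\varepsilon^2\rfloor$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sm:main}
For $y\in\mathbb C^m$ put $y^R_j=y_j\one_{\{|y_j|\le R\}}$. We first show that
the posterior is close to a discrete measure.

\begin{lemma}\label{lem:close}
Let $Y\sim\gamma_{2m}$ and $X=(X^x,X^z)\sim\gamma_n$ be independent. Write
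$\Ttri(Y,X)=(X^x,U^z)$ and $S=s(X^x)$. Then
\[
\|U^z-G(S)\odot Y\|_2\le\varepsilon_0\sqrt m,\qquad
\|Y-Y^R\|_2\le\varepsilon_0\sqrt m .
\]
\end{lemma}

\begin{proof}
The variable $|Y_j|^2$ is exponential with mean two. Hence
\[
\E\big[|Y_j|^2\one_{\{|Y_j|>R\}}\big]=(R^2+2)e^{-R^2/2}\le\varepsilon_0^2/32,
\]
which gives the second bound. Let $\zeta=\sqrt{1-\sigma^2}\,Y+\sigma X^z$. It has
law $\gamma_{2m}$, it is independent of $X^x$, and
$\E|\zeta_j-Y_j|^2\le4\sigma^2=\varepsilon_0^2/4$. We have
$U^z_j=G_j(S)\zeta_j$ unless $|\zeta_j|>R$ or $|X^x_i|<\tau$ for some
$i\in I_j$. The latter event has probability at most $d\tau$. Since always
$|U^z_j|=|\zeta_j|$,
\[
\E|U^z_j-G_j(S)\zeta_j|^2\le4\big(\varepsilon_0^2/32+2d\tau\big)
=\varepsilon_0^2/4 .
\]
Sum over $j$ and use the triangle inequality.
\end{proof}

\emph{Reduction to Section~\ref{sec:mono}.}
Take $\varepsilon_0=\varepsilon/8$. This fixes $R$, independently of the
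generator. Let $\delta\le\varepsilon^2/64$ be small enough for
Theorems~\ref{thm:circuit} and~\ref{thm:uncond} with accuracy
$\varepsilon/(8R)$. We will choose $G$ with $k\le\delta m$.

Let $A_y$ be the matrix whose $j$th column contains $y_j^R/R$ in the two rows
belonging to $z_j$, and zeros elsewhere. It is admissible, and
$RA_yG(S)=(0,G(S)\odot y^R)$. Denote the law of this vector by $\beta_y$.
Dividing a map by $R$ preserves $\kappa$-monotonicity and does not increase
degree or weight. Since $R$ is a power of two, it increases size by at most
$n\log_2R$. Whenever Theorem~\ref{thm:circuit} ($p=1$) or
Theorem~\ref{thm:uncond} ($p=2$) applies to $T/R$, we obtain
\[
\W_p(T\#\gamma_n,\beta_y)\ge|y^R|-\varepsilon\sqrt n/8
\qquad\text{for every }y .
\]
By Proposition~\ref{prop:model}(i) and Lemma~\ref{lem:close},
\[
\E\,\W_p\big(\nu(\cdot\mid Y),\beta_Y\big)\le\sqrt k+2\varepsilon_0\sqrt m
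\le3\varepsilon\sqrt n/8 .
\]
The Gaussian Poincar\'e inequality gives $\E|Y|\ge\sqrt{2m-1}$. Since
$k+1\le2\delta m\le\delta n$, we get
\[
\E|Y^R|\ge\sqrt n-\sqrt{k+1}-\varepsilon_0\sqrt m\ge(1-\varepsilon/4)\sqrt n .
\]
These three estimates and the triangle inequality show that the bias
\eqref{eq:biasdef} is at least $(1-\varepsilon)\sqrt n$. It remains to choose
the generators. Fix an integer $K>3/\delta$.

\emph{Case 1.}
Use the generators of Assumption~\ref{ass:prg}. Then $d$ is constant and
$n=(2K+1)k$. The hypothesis of Theorem~\ref{thm:circuit} holds for every
polynomial $M$ and all large $n$. Under the exponential version it holds for
$M=2^{c'n}+n\log_2R$ if $c'>0$ is small enough.

\emph{Case 2.}
By \cite{HILL}, one-way functions yield polynomial-time generators from $\ell$
to $K\ell$ bits against which every polynomial-size circuit has advantage
smaller than any inverse polynomial. For a fixed integer $b$, apply such a
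generator to $\ell^b$ independent seeds and concatenate the outputs. Replacing
the blocks by uniform strings one at a time shows that the advantage grows by a
factor of at most $\ell^b$. The resulting $G$ is thus pseudorandom, with
$k=\ell^{b+1}$ and $d=K\ell$. For $b$ large enough, $d$ and
$L\le C(\varepsilon_0)d^2$ are at most $n^a$ for all large $n$. Apply
Theorem~\ref{thm:circuit}.

\emph{Case 3.}
Gallager \cite[Ch.~2]{Gal} proved that for each $K>3$ there is $c_1>0$ with the
following property. For all large $m$ divisible by $K$, there is a binary matrix
$H$ with $3m/K$ rows and $m$ columns, with three ones in each column and $K$ in
each row, in which any $\lfloor c_1m\rfloor$ columns are linearly independent
over $\mathbb F_2$. Put $k=3m/K$ and $G_j(s)=(-1)^{(H^\top s)_j}$. This
generator is $K$-local and $\lfloor c_1m\rfloor$-wise independent. Since
$n\le3m$, Theorem~\ref{thm:uncond} applies with $c=c_1/40$ for all large $n$.
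\qed

\subsection{Proof of Theorem~\ref{thm:any}}\label{sm:any}
\emph{The model.}
Under the decisional Diffie--Hellman assumption, Peikert and Waters \cite{PW}
construct polynomial-time functions $f$ on $\{0,1\}^k$ with two efficiently
samplable distributions of descriptions. Polynomial-size circuits distinguish
the two only with vanishing advantage. In the \emph{injective} case, $f$ is
injective. In the \emph{lossy} case, the number of values of $f$ is at most the
order of the underlying group. The input length $k$ may be any polynomial in the
logarithm of that order. We take $k=2\ell$ so large that a lossy $f$ has at most
$2^{\ell/100}$ values.

The key consists of a description of $f$, drawn from either case with
probability $1/2$, and a pairwise independent hash function $g$ with values in
$\{\pm1\}^\ell$. In the injective case, the leftover hash lemma \cite{HILL} shows
that the total variation distance between $g(f(S))$ and the uniform law has mean
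at most $2^{-\ell/2}$ over the key. Let $G(s)$ repeat each sign of $g(f(s))$
twenty-five times. Thus $m=25\ell$ and $n=52\ell$. Use the model
\eqref{eq:model} with $\varepsilon_0=1/200$ and $d=m$.

\emph{The transport cost reveals the case.}
For a measure $\mu$ on $\R^j$, let $w(\mu)$ be the maximum of $\E\ip XU$ over
couplings of $X\sim\gamma_j$ and $U\sim\mu$. By gluing and Cauchy--Schwarz, $w$
is $\sqrt j$-Lipschitz with respect to $\W_2$. Fix the key, and let $\nu^z_y$ be
the $z$-marginal of $\nu(\cdot\mid y)$. Then
\[
w(\nu^z_y)\le w\big(\nu(\cdot\mid y)\big)\le w(\nu^z_y)+k .
\]
For the first inequality, take the $x$-block of $X$ independent of all other
variables. The second holds because both $x$-marginals equal $\gamma_k$.

Let $\beta'_y$ be the law of $G(S)\odot y$. By Lemma~\ref{lem:close},
\[
\E\big|w(\nu^z_Y)-w(\beta'_Y)\big|\le\sqrt2\,\varepsilon_0m\le0.18\,\ell .
\]
In the lossy case, the usual bound for a maximum of Gaussian variables gives
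$w(\beta'_y)\le|y|\sqrt{2\log2^{\ell/100}}$. Since $\E|Y|\le\sqrt{50\ell}$,
\[
\E\,w\big(\nu(\cdot\mid Y)\big)\le(2+0.18+0.84)\,\ell=3.02\,\ell .
\]

In the injective case, split $y$ into the $\ell$ blocks $y^{(i)}\in\R^{50}$ on
which the sign is constant. If the signs were exactly uniform, we could couple
the $i$th one to be the sign of $\ip{X^{(i)}}{y^{(i)}}$. This coupling has
correlation $\sqrt{2/\pi}\sum_i|y^{(i)}|$, whose mean is at least
$7\sqrt{2/\pi}\,\ell\ge5.58\,\ell$. A total variation error $\Delta$ in the signs
changes $w$ by at most $2\sqrt{2m\Delta}\,|y|$, which has mean $o(\ell)$.
Therefore, averaging also over the key,
\[
\E\,w\big(\nu(\cdot\mid Y)\big)\ge5.3\,\ell
\]
for large $\ell$. The Brenier map attains $w$. Hence, for independent
$Y\sim\gamma_{2m}$ and $X\sim\gamma_n$, the means of
\[
\Gamma^\dagger=\ip{\nabla_u\phi^\dagger(Y,X)}X/n
\]
in the two cases differ by at least $1/26$.

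\emph{A distinguisher.}
Suppose $\|\CC-\nabla_u\phi^\dagger\|_{L^2}\le\sqrt n/200$ for infinitely many
$n$. Conditionally on either case, this error is at most $\sqrt{2n}/200$. Obtain
$\widetilde X$ from $X$ by clipping and rounding as in Section~\ref{sm:circuit},
so that $\|X-\widetilde X\|_2\le C$. Let $\Gamma$ be $\ip{\CC}{\widetilde X}/n$,
clipped to $[-2,2]$.

Given the key, both $X$ and $\nabla_u\phi^\dagger(Y,X)$ have law $\gamma_n$. So
$|\Gamma^\dagger|$ is bounded by the average of two variables with law
$\chi^2_n/n$, and clipping $\Gamma^\dagger$ to $[-2,2]$ changes its mean by
$o(1)$. Clipping is $1$-Lipschitz, so Cauchy--Schwarz gives, in each case,
\[
|\E\Gamma-\E\Gamma^\dagger|\le\sqrt2/200+o(1).
\]
The means of $\Gamma$ in the two cases thus differ by at least
$1/26-\sqrt2/100-o(1)$, which exceeds $1/50$ for large $n$. The test that
accepts a description of $f$ with probability $(2+\Gamma)/4$ then has advantage
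at least $1/200$. Fixing $g$, $Y$, $X$ and the acceptance threshold by averaging
gives a polynomial-size circuit with at least this advantage. This contradicts
the indistinguishability of the two cases. \qed

\end{document}
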